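\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ty}{\operatorname{ty}}
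\newcommand{\St}{\operatorname{St}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diam}{\operatorname{diam}}

\title[Cusps and distances in quotients of buildings]{Congruence subgroups of reductive groups over function fields: cusps and distances in the quotient of the Bruhat-Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be the function field of a curve of genus $g$ over an arbitrary field $\F$, and let $\SSS$ be a finite set of places of total degree $d$. Let $\Gamma$ be an $\SSS$-congruence subgroup of an arbitrary reductive $k$-group, acting on the product $\X$ of its Bruhat-Tits buildings over $\SSS$. We decompose $\Gamma\backslash\X$ into products of a truncated Levi quotient and a simplicial cone, one for each class of parabolic subgroups, and we show that every rational sector face has a subsector face which embeds isometrically. For Chevalley groups the decomposition holds from depth $\max(1,2g-2+d)$ on, in every characteristic, and the constant $2g-2+d$ cannot be lowered in general. For these groups and one place, distances in $\Gamma\backslash\X$ agree with those in the cone over the quotient of the Tits building up to an error $O(g+d)$.
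\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical reduction theory describes an arithmetic quotient of a symmetric space as a compact core with cusps, which are indexed by the classes of rational parabolic subgroups. Over a function field, buildings take the place of symmetric spaces. The field of constants may then be infinite, and compactness is no longer available.

Let $\mathcal C$ be a smooth, projective, geometrically integral curve of genus $g$ over a field $\F$, with function field $k$. Let $P$ be a closed point and let $A=\OO(\mathcal C\smallsetminus\{P\})$. The model for our results is the following theorem of Serre.

\begin{theorem}\cite[Ch.~II, \S2, Th.~9]{Se}
The quotient by $\mathrm{SL}_2(A)$ of the tree of $\mathrm{SL}_2(k_P)$ consists of a graph of finite diameter and of disjoint rays attached to it, one for each element of $\Pic(A)$.
\end{theorem}

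In higher rank and for $A=\F[t]$, the quotient is a closed sector chamber when the group is simply connected and defined over $\F$, by Soul\'e \cite{So} in the split case and by Margaux \cite{Mar} in general. When $\F$ is finite, the reduction theory of Harder \cite{Ha69,Ha77} provides compact truncations of the quotient. Bux, K\"ohl and Witzel deduce from it that the quotient lies at bounded distance from finitely many sectors \cite[Prop.~13.6]{BKW}. For arbitrary $\mathcal C$ and $\F$, Bravo and Loisel proved the following.

\begin{theorem}\cite[Th.~2.2 and 2.4]{BL}\label{thm BL}
Let $\G$ be a reductive Chevalley group scheme, with building $\X$ over $k_P$.
\begin{enumerate}
\item A rational sector face has a subsector face that embeds in $\G(A)\backslash\X$, provided that it is a sector chamber, or that $\G$ is $\mathrm{SL}_n$ or $\mathrm{GL}_n$, or that $\F$ is finite.
\item The space $\G(A)\backslash\X$ is obtained by attaching disjoint closed sector chambers to a closed connected subspace.
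\end{enumerate}
\end{theorem}

Related descriptions are known for $\mathrm{SU}_3$ \cite{ABLL}. Recently, Arenas-Carmona, Bravo and Saavedra \cite{ABS} treated normalizers of maximal orders in matrix algebras, where the complement of the sector chambers is a bounded neighborhood of a complex of smaller dimension.

In rank at least $2$, the subspace in Theorem~\ref{thm BL}(2) is unbounded, and its shape is not determined there. The last remark of \cite[\S8]{BL} proposes that, for finite $\F$, the quotient should be made of a finite complex and finitely many products of a sector face with a finite complex. Theorem~\ref{thm BL} also does not say how deep one has to go, and gives no information on distances.

The present work addresses these points. We remove the three alternative hypotheses of (1), and we decompose the whole quotient into products. Both results hold for every reductive group, field of constants, finite set of places and level. For Chevalley groups we find the optimal depth, and we compute distances up to a bounded error.

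Our method is that of Harder-Narasimhan filtrations, as applied to buildings by Serre, Stuhler \cite{Stu} and Grayson \cite{Gr}, and extended to reductive groups by Behrend \cite{Beh}. The shift by a parameter $t$ is Arthur's truncation \cite{Art}. It underlies Saper's tilings of locally symmetric spaces \cite{Sap}, and it was combined with Behrend's theory over finite fields by Chaudouard \cite{Ch} and Yu \cite{Yu}. The variational description of the filtration and its non-expanding character are ideas of Cornut \cite{Cor}, also used over global fields by K\"ohl \cite{Ko}. We reprove what we need of this formalism in \S\ref{sec degree}, since we require it for non-split groups over arbitrary fields.

\section{Main results}\label{sec main}

Let $\SSS$ be a finite non-empty set of places of $k$, and let $\OO_\SSS$ be the ring of functions regular outside $\SSS$. Write $d_v$ for the degree of a place $v$, and $d=\sum_{v\in\SSS}d_v$. Let $\G\subset\mathrm{GL}_m$ be a connected reductive $k$-group. We fix a \emph{congruence subgroup} $\Gamma$, that is, a subgroup of $\G(k)\cap\mathrm{GL}_m(\OO_\SSS)$ containing all the elements of this group that are congruent to $1$ modulo some non-zero ideal. It acts on the product $\X=\prod_{v\in\SSS}\X_v$ of the reduced buildings of $\G$ over the completions $k_v$. The metric of $\X$ is normalized in \S\ref{sec notation}, and orbit spaces carry the quotient metric.

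We speak of the \emph{Chevalley case} when $\G$ is a reductive Chevalley group scheme, other than a torus, and $\Gamma=\G(\OO_\SSS)$. The setting of \cite{BL} is the Chevalley case with $\Card(\SSS)=1$.

Let $\Delta$ be a basis of the relative root system $\Phi$, which lives in a Euclidean space $V$. For $\Theta\subseteq\Delta$, let $D^\Theta\subset V$ be the cone where the roots in $\Theta$ vanish and the other simple roots are positive. A point of $\X$ and a parabolic $k$-subgroup of type $\Theta$ determine a cone in $\X$ isometric to $D^\Theta$, called a \emph{rational sector face}.

\begin{theorem}\label{main faces}
Every rational sector face of $\X$ contains a subsector face which embeds isometrically in $\Gamma\backslash\X$.
\end{theorem}

In \S\ref{sec degree} we attach to each minimal parabolic $k$-subgroup $\B$ a \emph{degree} $\delta_\B:\X\to V$. It is a vector-valued Busemann function, normalized by the product formula. In the Chevalley case, if $x$ corresponds to a $\G$-bundle on $\mathcal C$, then $\B$ defines a reduction of this bundle, and $\alpha(\delta_\B(x))$ is the degree of the line bundle attached to the root $\alpha$.

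Let $\varrho\in V$ be the vector on which all simple roots equal $1$, and fix $t>0$. Let $\PP$ be a parabolic $k$-subgroup of type $\Theta$, possibly $\G$, with a Levi subgroup $\LL$. The building $\X(\LL)$ of $\LL$ is a subspace of $\X$, on which $D^\Theta$ acts by translations. Let $\Gamma_\LL$ be the projection of $\Gamma\cap\PP(k)$ to $\LL(k)$, and let $\R_+\Theta$ be the closed cone spanned by $\Theta$. We set
\[
\widetilde\Z_\PP=\{z\in\X(\LL):\ t\varrho-\delta_\B(z)\in\R_+\Theta\ \text{ for all }\B\subseteq\PP\},\qquad \Z_\PP=\Gamma_\LL\backslash\widetilde\Z_\PP .
\]
Thus $\Z_\G$ is what remains of $\Gamma\backslash\X$ when a family of open horoballs is removed, and $\Z_\PP$ is the analogous truncation for $\LL$. Finally, put $c_0=\min_{\alpha\in\Delta}|\alpha|^{-1}$.

\begin{theorem}\label{main structure}
There is $t_0>0$ such that, for every $t\geq t_0$, the formula $(z,\nu)\mapsto\Gamma(z+\nu)$ defines maps $j_\PP:\Z_\PP\times\overline{D^\Theta}\to\Gamma\backslash\X$ with the following properties.
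\begin{enumerate}
\item The space $\Gamma\backslash\X$ is the disjoint union of the sets $j_\PP(\Z_\PP\times D^\Theta)$, where $\PP$ runs over representatives of the $\Gamma$-conjugacy classes of parabolic $k$-subgroups.
\item Each $j_\PP$ is an embedding. It preserves all distances smaller than $c_0t$ in the metric product, and it is isometric on every cone $\{z\}\times\overline{D^\Theta}$. Two parabolic subgroups of the same type which are not $\Gamma$-conjugate give disjoint images. If $\PP\subseteq\PP'$, then $j_\PP(\Z_\PP\times D^{\Theta'})\subseteq j_{\PP'}(\Z_{\PP'}\times D^{\Theta'})$.
\item The subspace $\Z_\G$ is a strong deformation retract of $\Gamma\backslash\X$.
\item If $\F$ is finite, then there are finitely many pieces, and every $\Z_\PP$ is a finite CW-complex.
\end{enumerate}
\end{theorem}

Statement (4) confirms the expectation of \cite{BL} recalled above. In the setting of that paper, $\Z_\B$ is a point for every Borel subgroup $\B$, and the corresponding pieces are the cuspidal sector chambers. The next result locates them, together with all the other pieces.

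\begin{theorem}\label{main threshold}
In the Chevalley case, Theorem~\ref{main structure} holds with
\[t_0=\max(1,\,2g-2+d).\]
Suppose moreover that $\Card(\SSS)=1$, and that either $\F$ is algebraically closed or $\Phi$ has a component of rank at least $2$. Then Theorem~\ref{main structure}(1) is false for every $0<t<2g-2+d$.
\end{theorem}

The value of $t_0$ depends neither on $\Phi$ nor on the characteristic, and $\F$ may be imperfect. For Borel subgroups, a bound of this shape comes directly from the Riemann-Roch theorem; compare \cite[\S4]{KZ}. The difficulty lies with the other parabolic subgroups. For Harder-Narasimhan strata of $\G$-bundles, the constant $2g-2$ is obtained in \cite[Prop.~10.1.3]{DG} in characteristic zero, and the related rigidity conjecture of Behrend fails in characteristic $2$ \cite{Hei}.

Let $\VV$ be the Euclidean cone over the Tits building of $\G$ over $k$. The Harder-Narasimhan filtration gives a $1$-Lipschitz surjection $\xi_0:\Gamma\backslash\X\to\Gamma\backslash\VV$ (see \S\ref{sec degree} and \S\ref{sec distances}). We measure its defect by
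\[
\varepsilon(\Gamma)=\sup_{x,x'\in\Gamma\backslash\X}\Big(\dist(x,x')-\dist\big(\xi_0(x),\xi_0(x')\big)\Big).
\]

\begin{theorem}\label{main metric}
\begin{enumerate}
\item Fix $t\geq t_0$. Then $\varepsilon(\Gamma)$ is finite if and only if the spaces $\Z_\PP$ have uniformly bounded diameter. This is always so when $\F$ is finite.
\item In the Chevalley case, $\varepsilon(\Gamma)$ is finite if and only if $\OO_\SSS^\times/\F^\times$ has rank $\Card(\SSS)-1$.
\item In the Chevalley case with $\Card(\SSS)=1$ and $t=\max(1,2g-2+d)$, the number $\varepsilon(\Gamma)$ and the diameters of all the $\Z_\PP$ are at most $c(\Phi)(g+d)$, where $c(\Phi)$ depends only on $\Phi$. The linear growth in $g$ cannot be improved.
\end{enumerate}
\end{theorem}

The finiteness of $\varepsilon(\Gamma)$ is a function field version of Siegel's conjecture on locally symmetric spaces, proved by Ji \cite{Ji} and Leuzinger \cite{Leu}. By (2), it does not hold in complete generality. For instance, it fails for $\mathrm{SL}_2$ when $\mathcal C$ is an elliptic curve and $\SSS$ consists of the origin and a rational point of infinite order. For non-split groups over infinite fields, we do not decide when the $\Z_\PP$ are bounded.

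In the simply connected case the cone can be written down. With Theorem~\ref{main metric}(3), this gives a formula for the distance in $\G(A)\backslash\X$, up to $O(g+d)$.

\begin{theorem}\label{main cone}
In the Chevalley case, assume that $\G$ is semisimple and simply connected. The $\Gamma$-classes of parabolic subgroups of type $\Theta$ correspond bijectively to $\Pic(\OO_\SSS)^{\Delta\smallsetminus\Theta}$, and $\Gamma\backslash\VV$ is the cone over the join of $\Card(\Delta)$ copies of $\Pic(\OO_\SSS)$. If two Borel subgroups have classes $(c_\alpha)$ and $(c'_\alpha)$, the distance between the points $\mu,\mu'\in\overline{D^\emptyset}$ of the corresponding chambers of $\Gamma\backslash\VV$ is
\[\min_w|\mu-w\mu'|,\]
where $w$ runs over the products, in any order, of the simple reflections $s_\alpha$ such that $c_\alpha\neq c'_\alpha$, each taken once.
\end{theorem}

The count of Borel subgroups in this statement is \cite[Th.~2.5]{BL} when $\Card(\SSS)=1$.

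\section{Notation on reductive groups and their buildings}\label{sec notation}

Parabolic subgroups are defined over $k$ unless otherwise stated, and the letter $\B$ always denotes a minimal one. We write $\gamma\PP$ for $\gamma\PP\gamma^{-1}$, and $k_\SSS=\prod_{v\in\SSS}k_v$. Valuations are normalized by $v(k_v^\times)=\mathbb Z$.

\subsection{The vectorial building}

Let $\T$ be a maximal $k$-split torus, with centralizer $\M$ and normalizer $\mathbf N$. Let $\B_0\supseteq\M$ correspond to $\Delta$, and let $W=\mathbf N(k)/\M(k)$. The space $V$ consists of the real cocharacters of the image of $\T$ in the adjoint group. On the real cocharacters of any torus of the adjoint group, we use the scalar product $(\lambda,\mu)=\sum_\beta\beta(\lambda)\beta(\mu)$, the sum being over the absolute roots. It identifies $V$ with its dual, and it fixes the metrics of all our buildings.

Let $(\varpi_\alpha)$ be the basis of $V$ dual to $\Delta$, so that $\varrho=\sum\varpi_\alpha$. Let $V^\Theta$ be the span of $D^\Theta$, let $\overline D=\overline{D^\emptyset}$, and let $\PP_\Theta$ be the standard parabolic subgroup of type $\Theta$.

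The points of $\VV$ are the pairs $(\PP,\lambda)$, with $\PP$ of type $\Theta$ and $\lambda\in D^\Theta$. We also denote this point by $(\B,\lambda)$, for any $\B\subseteq\PP$. The space $\VV$ is complete and CAT(0), and any two chambers lie in an apartment, which is a copy of $V$. The type map $\ty:(\B,\lambda)\mapsto\lambda$ is $1$-Lipschitz. The star
\[\St(\PP)=\{(\B,\lambda):\ \B\subseteq\PP,\ \alpha(\lambda)>0\text{ for }\alpha\notin\Theta\}\]
is open. The stars of the parabolic subgroups of type $\Theta$ partition the set where $\alpha\circ\ty>0$ for all $\alpha\notin\Theta$. Hence, for $\eta\in\St(\PP)$,
\begin{equation}\label{eq star}
\St(\PP)\text{ contains the open ball with center $\eta$ and radius }c_0\min_{\alpha\notin\Theta}\alpha(\ty\eta).
\end{equation}

\subsection{Bruhat-Tits buildings}

The building $\X_v$ of $\G$ over $k_v$ was constructed by Bruhat and Tits \cite{BT1,BT2} when $\F$ is perfect or $\G$ is quasi-split. Its existence in general is due to M\"uhlherr, Struyve and Van Maldeghem \cite{MSV,Str}. We use the following standard properties, for which see \cite[\S\S7--8]{BT1}, \cite{BT2} and \cite[Ch.~II]{Rou}. Here $\PP=\LL\ltimes\U$ has type $\Theta$.

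\begin{enumerate}[label=(B\arabic*)]
\item The space $\X_v$ is a complete CAT(0) polysimplicial complex. The group $\G(k_v)$ acts on it with discrete orbits, and the translates of some bounded set cover $\X_v$. Bounded subgroups have fixed points, and the pointwise stabilizer of a bounded set is open.
\item The union $\X_v(\LL)$ of the apartments of the maximal $k_v$-split tori of $\LL$ is convex. It is a metric product, one of whose factors is an affine space under $V^\Theta$. An element $l\in\LL(k_v)$ translates this factor by the vector whose scalar product with $\lambda\in V^\Theta$ is $-v(\chi_\lambda(l))$. Here $\chi_\lambda=\sum_jj\det(\Ad|\mathfrak g_j)$ is the real character of $\PP$ defined by the $\lambda$-grading of $\mathfrak g=\operatorname{Lie}\G$.
\item We have $\X_v=\U(k_v)\X_v(\LL)$, and $r_\PP(uy)=y$ defines a $1$-Lipschitz retraction onto $\X_v(\LL)$. If $u\in\U(k_v)$, $y\in\X_v(\LL)$ and $\lambda\in D^\Theta$, then $u$ fixes $y+s\lambda$ for large $s$.
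\item For almost all $v$, the group $\G(k_v)\cap\mathrm{GL}_m(\OO_v)$ is hyperspecial, and its fixed point $o_v$ lies in $\X_v(\M)$. There is a bounded subset $\Xi$ of the adelic group such that $\G(\A)=\B_0(\A)\Xi$.
\end{enumerate}

A subset of $\G(\A)$ is called bounded if it lies in a product of bounded sets, almost all equal to $\G(k_v)\cap\mathrm{GL}_m(\OO_v)$. At the remaining places we choose points $o_v$, fixed by $\Gamma$ if $v\notin\SSS$. In the Chevalley case, $o_v$ is always the origin of the standard apartment, which we identify with $V$. Let $\X_\A$ be the set of families $(x_v)$ with $x_v=o_v$ for almost all $v$, and let $o=(o_v)$. The group $\G(\A)$ acts on $\X_\A$. We embed $\X$ in $\X_\A$, equivariantly for $\Gamma$, by setting $x_v=o_v$ for $v\notin\SSS$.

We give $\X$ the metric
\[\dist(x,x')^2=d\sum_{v\in\SSS}d_v\dist(x_v,x'_v)^2 .\]
For $y\in\X(\LL)=\prod_{v\in\SSS}\X_v(\LL)$ and $\lambda\in V^\Theta$, we put $y+\lambda=(y_v+\lambda/d)_{v\in\SSS}$. This point is at distance $|\lambda|$ from $y$. If $x=uy$ with $u\in\U(k_\SSS)$, the rational sector face with tip $x$ and direction $\PP$ is $\{u(y+\lambda):\lambda\in D^\Theta\}$.

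\section{Degrees and canonical parabolic subgroups}\label{sec degree}

This section and \S\ref{sec Borel} rely only on the product formula and the Riemann-Roch theorem. They apply to any function field in one variable.

\subsection{The degree of a point}

Let $p_v$ be the projection of $\X_v(\M)$ onto the affine factor given by (B2). Consider the families $(e_v)$ of points of these factors with $e_v=p_v(o_v)$ for almost all $v$, and identify two of them when $\sum d_v(e_v-e'_v)=0$. This gives an affine space under $V$, on which $\mathbf N(k)$ acts. The group $\M(k)$ acts trivially, by (B2) and the product formula. So $W$ acts, and we identify the affine space with $V$ by taking the unique fixed point of $W$ as origin.

For $\B\supseteq\M$ and $x\in\X_\A$, let $H_\B(x)\in V$ be the class of $(p_vr_\B(x_v))_v$. The function $H_\B$ is $\B(k)$-invariant, and $H_{n\B}(nx)=wH_\B(x)$ if $n\in\mathbf N(k)$ represents $w$. We define
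\[\delta_{\gamma\B_0}(x)=H_{\B_0}(\gamma^{-1}x),\qquad\gamma\in\G(k).\]
This does not depend on the choices made, because the pairs $(\T,\B_0)$ are conjugate under $\G(k)$, and two choices of $o$ agree almost everywhere. If $\G$ is a Chevalley group and $x_v=u_va_v$, with $a_v\in V$ and $u_v\in\B_0(k_v)$ unipotent, then $\delta_{\B_0}(x)=\sum d_va_v$.

\begin{definition}
A \emph{degree function} is a function $f:\VV\to\R$ of the form $f(\B,\lambda)=(\delta_\B,\lambda)$, with $\delta_\B\in V$, which is concave on every apartment and such that the numbers $(\delta_\B,\varpi_\alpha)$ are bounded above.
\end{definition}

\begin{lemma}\label{lem degree}
Let $x,x'\in\X_\A$, and let $\PP=\LL\ltimes\U$ have type $\Theta$.
\begin{enumerate}[label=(\alph*)]
\item We have $\delta_{\gamma\B}(\gamma x)=\delta_\B(x)$ for $\gamma\in\G(k)$, and $|\delta_\B(x)-\delta_\B(x')|\leq\sum d_v\dist(x_v,x'_v)$. In particular, $\delta_\B$ is $1$-Lipschitz on $\X$.
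\item If $\B\subseteq\PP$, $u\in\U(k_\SSS)$, $y\in\X(\LL)$ and $\lambda\in V^\Theta$, then $\delta_\B(u(y+\lambda))=\delta_\B(y)+\lambda$.
\item If $p\in\PP_\Theta(\A)$ and $\lambda\in V^\Theta$, then $(\delta_{\B_0}(px)-\delta_{\B_0}(x),\lambda)=-\sum d_v\,v(\chi_\lambda(p_v))$.
\item The formula $f_x(\B,\lambda)=(\delta_\B(x),\lambda)$ defines a degree function.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a), (b) and (c) follow from (B2) and (B3), since $r_\B=r_\B\circ r_\PP$ when the Levi subgroups are nested, and since $\LL(k_v)$ commutes with the translations by $V^\Theta$.

For (d), let $\B,\B'\supseteq\M$, let $\lambda\in V$ lie in the open chamber of $\B$, and let $y\in\X_v(\M)$. By (B3), for large $s$,
\[\dist(r_\B(x_v),y+s\lambda)=\dist(x_v,y+s\lambda)\geq\dist(r_{\B'}(x_v),y+s\lambda).\]
Squaring and comparing the terms linear in $s$, we get $(p_vr_\B(x_v)-p_vr_{\B'}(x_v),\lambda)\leq0$. Hence $(H_\B(x),\lambda)\leq(H_{\B'}(x),\lambda)$, and this extends to the closed chamber. So $f_x$ is well defined on the standard apartment, where it equals the concave function $\min_{\B'\supseteq\M}(H_{\B'}(x),\cdot)$. By (a), the same holds in every apartment.

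By (a) again, it suffices to prove the upper bound for $x=o$. Let $\PP=\PP_{\Delta\smallsetminus\{\alpha\}}$, and let $e\in\bigwedge\mathfrak g$ span the top exterior power of $\operatorname{Lie}\U$. The character $\chi_{\varpi_\alpha}$ is $c$ times the character of $\PP$ on the line $ke$, for some $c>0$. For $h\in\G(\A)$, let $\phi(h)=\sum d_vm_v$, where $m_v$ is the least valuation of a coordinate of $h_v^{-1}e$ in a fixed $k$-basis. By (c), the function $(\delta_{\B_0}(ho),\varpi_\alpha)-c\,\phi(h)$ is left invariant under $\PP(\A)$. It is bounded on $\Xi$, hence everywhere. Finally, $\phi\leq0$ on $\G(k)$ by the product formula.
\end{proof}

\subsection{The canonical point}

\begin{proposition}\label{prop canonical}
Let $f$ be a degree function, given by $(\delta_\B)$. The function $\varphi(\eta)=f(\eta)-|\eta|^2/2$ attains its maximum at a unique point $\xi(f)\in\VV$. Moreover:
\begin{enumerate}[label=(\alph*)]
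\item for $\nu\in D^\Theta$, we have $\xi(f)=(\PP,\nu)$ if and only if $\nu-\delta_\B\in\R_+\Theta$ for all $\B\subseteq\PP$;
\item $\ty\xi(f)-\delta_\B\in\R_+\Delta$ for all $\B$;
\item if $\delta_\B\in\overline D$, then $\xi(f)=(\B,\delta_\B)$;
\item $\dist(\xi(f),\xi(f'))\leq\sup_\B|\delta_\B-\delta'_\B|$ for any other degree function $f'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\varphi$ is bounded above. At the midpoint of $\eta$ and $\eta'$, it exceeds the mean of $\varphi(\eta)$ and $\varphi(\eta')$ by at least $\dist(\eta,\eta')^2/8$. So there is at most one maximum, and a maximizing sequence $(\eta_n)$ converges to a point $\xi=(\PP,\nu)$. For large $n$ we have $\eta_n=(\B_n,\lambda_n)$ with $\B_n\subseteq\PP$, and
\[f(\eta_n)=\sum_{\alpha\in\Delta}\alpha(\lambda_n)(\delta_{\B_n},\varpi_\alpha).\]
For $\alpha\notin\Theta$, the second factor is independent of $n$. For $\alpha\in\Theta$, it is bounded above and $\alpha(\lambda_n)\to0^+$. Thus $\limsup f(\eta_n)\leq f(\xi)$, and $\xi$ is a maximum.

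By concavity, a local maximum of $\varphi$ is global. The closed chambers of the $\B\subseteq\PP$ form a neighborhood of $(\PP,\nu)$. On such a chamber, $\nu$ is a maximum exactly when $(\delta_\B-\nu,\lambda)\leq0$ for all $\lambda$ on which the roots of $\Theta$ are non-negative. This proves (a).

Write $\langle\xi,\eta\rangle$ for the scalar product in an apartment containing both points. Since $f$ is concave and homogeneous, $f(\xi+s\eta)\geq f(\xi)+sf(\eta)$ for $s>0$. Letting $s\to0$, and also rescaling $\xi$, we obtain
\begin{equation}\label{eq support}
f(\eta)\leq\langle\xi,\eta\rangle,\qquad f(\xi)=|\xi|^2.
\end{equation}
As $\langle\xi,\eta\rangle\leq(\ty\xi,\ty\eta)$, this gives (b). In (c), put $\xi_1=(\B,\delta_\B)$. On an apartment containing $\B$, the concave function $f$ agrees with $\langle\xi_1,\cdot\rangle$ on an open set, so that $f\leq\langle\xi_1,\cdot\rangle$. Hence $\varphi\leq|\xi_1|^2/2=\varphi(\xi_1)$.

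Finally, \eqref{eq support} gives $\dist(\xi,\xi')^2\leq(f-f')(\xi)-(f-f')(\xi')$ for $\xi'=\xi(f')$. The function $f-f'$ is Lipschitz with constant $\sup|\delta_\B-\delta'_\B|$, whence (d).
\end{proof}

For $t\geq0$, the family $(\delta_\B(x)-t\varrho)$ also defines a degree function, because $(\varrho,\ty\lambda)=\max_w(w\varrho,\lambda)$ is convex on $V$. We denote its canonical point by $\xi_t(x)$. The map $\xi_t:\X\to\VV$ is $\Gamma$-equivariant and $1$-Lipschitz, and $\dist(\xi_t(x),\xi_0(x))\leq t|\varrho|$. By Proposition~\ref{prop canonical}(a) and Lemma~\ref{lem degree}(b),
\begin{equation}\label{eq fibre}
\xi_t^{-1}(\PP,\nu)=r_\PP^{-1}(\widetilde\Z_\PP+\nu)\qquad\text{for }\nu\in D^\Theta.
\end{equation}
We call $\mathcal T_t(\PP)=r_\PP^{-1}(\widetilde\Z_\PP+\overline{D^\Theta})$ the \emph{closed tile} of $\PP$.

\begin{lemma}\label{lem depth}
Let $t>0$ and $x\in r_\PP^{-1}(\widetilde\Z_\PP+\nu)$, with $\nu\in\overline{D^\Theta}$. Then $\xi_0(x)\in\St(\PP)$, and $\alpha(\ty\xi_0(x))\geq t+\alpha(\nu)$ for $\alpha\notin\Theta$.
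\end{lemma}

\begin{proof}
By continuity, we may assume that $\nu\in D^\Theta$. Let $\xi_0(x)=(\PP_1,\mu)$, and let $\nu'\in D^{\Theta'}$ be the point of $\overline D$ nearest to $\mu-t\varrho$. Then $t\varrho+\nu'-\mu\in\R_+\Theta'$. Distinct simple roots have non-positive scalar product, so $\alpha(\mu)\geq t+\alpha(\nu')>0$ for $\alpha\notin\Theta'$. In particular, $\PP_1$ lies in a parabolic subgroup $\PP'$ of type $\Theta'$.

For $\B\subseteq\PP'$, the vector $\mu-\delta_\B(x)$ lies in $\R_+\Delta$. Its projection to $V^{\Theta'}$ does not depend on $\B$, and vanishes for $\B\subseteq\PP_1$. Hence $\mu-\delta_\B(x)$, and therefore $t\varrho+\nu'-\delta_\B(x)$, lies in $\R_+\Theta'$. This means that $\xi_t(x)=(\PP',\nu')$, so $(\PP',\nu')=(\PP,\nu)$.
\end{proof}

\section{Image of sector faces in $\Gamma\backslash\X$}

\begin{proof}[Proof of Theorem~\ref{main faces}]
Write the sector face as $\{x_\lambda=u(y+\lambda):\lambda\in D^\Theta\}$. After conjugation, we may assume that its direction is $\PP=\PP_\Theta$ and that $\LL\supseteq\M$. Choose $y'\in\X(\M)$ with $\delta_{\B_0}(y')=0$. By Proposition~\ref{prop canonical}(c), we have $\xi_0(u(y'+\lambda))=(\PP,\lambda)$. So $\xi_0(x_\lambda)$ is within $\dist(y,y')$ of $(\PP,\lambda)$.

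By \eqref{eq star}, there is $\lambda_0\in D^\Theta$ such that $\xi_0(x_{\lambda_0})=(\PP_1,\mu)$ with $\PP_1\subseteq\PP$. Proposition~\ref{prop canonical}(a) and Lemma~\ref{lem degree}(b) then give
\[\xi_0(x_{\lambda_0+\lambda})=(\PP_1,\mu+\lambda)\qquad\text{for all }\lambda\in\overline{D^\Theta}.\]
Thus $\ty\circ\,\xi_0$ is isometric on the subsector face with tip $x_{\lambda_0}$. This map is $\Gamma$-invariant and $1$-Lipschitz, so the projection to $\Gamma\backslash\X$ is isometric there too.
\end{proof}

\section{The action of unipotent radicals}\label{sec unipotent}

\begin{definition}
A number $t>0$ is \emph{admissible} if, for every $\PP=\LL\ltimes\U$ and every $x\in\mathcal T_t(\PP)$, the group $\Gamma\cap\U(k)$ acts transitively on $\U(k_\SSS)x$.
\end{definition}

By \cite[Exp.~XXVI, 2.1]{SGA3}, there is a filtration $\U=\U_1\supseteq\U_2\supseteq\cdots$ by normal subgroups of $\PP$, whose quotients $W_i=\U_i/\U_{i+1}$ are vector groups with a linear action of $\PP$. Each map $\U_i\to W_i$ has a section as a morphism of $k$-schemes. So it is surjective on rational and adelic points, and open on the latter.

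Let $H$ be a subgroup of $\U(\A)$, and let $H_i$ be the image of $H\cap\U_i(\A)$ in $W_i(\A)$. A descending induction on $i$ shows that
\begin{equation}\label{eq devissage}
W_i(\A)=W_i(k)+H_i\ \text{ for all }i\quad\Longrightarrow\quad\U(\A)=\U(k)H.
\end{equation}
Suppose that the components of $H$ in $\SSS$ fix $x$, and that its components outside $\SSS$ lie in a principal congruence group whose rational points lie in $\Gamma$. Applied to the elements of $\U(k_\SSS)$, the conclusion of \eqref{eq devissage} then gives $\U(k_\SSS)x=(\Gamma\cap\U(k))x$.

\subsection{Borel subgroups of large degree}\label{sec Borel}

In this subsection $\G$ is split. An \emph{$\alpha$-panel} is the set of Borel subgroups in a parabolic subgroup of type $\{\alpha\}$. Its members $\B_\ell$ are indexed by the lines $\ell\subset k^2$, and the vectors $\delta_{\B_\ell}(x)$ differ by multiples of $\alpha$.

Retracting $x_v$ to the building of a Levi subgroup, we get a point of the tree of $\mathrm{PGL}_2(k_v)$. Choose a vertex at distance $s_v$ from it, where edges have length $1$ and almost all $s_v$ vanish. These vertices define a vector bundle $E\subset k^2$, up to a twist, and
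\begin{equation}\label{eq rank one}
\big|\alpha(\delta_{\B_\ell}(x))-\big(2\deg(\ell\cap E)-\deg E\big)\big|\leq\sum d_vs_v .
\end{equation}
When all the $s_v$ vanish, this is the Iwasawa decomposition in $\mathrm{GL}_2$. The general case follows because Busemann functions on a tree are $1$-Lipschitz.

\begin{lemma}\label{lem good Borel}
Let $x\in\X_\A$ be a special vertex outside a non-empty set of places of total degree $m$. Put $c=2g+3m$, or $c=g+(m-1)/2$ if $\F$ is algebraically closed. Every parabolic subgroup $\PP$ of type $\Theta$ contains a Borel subgroup $\B$ such that
\[\alpha(\delta_\B(x))\geq-c\qquad\text{for all }\alpha\in\Theta.\]
If $\xi_0(x)=(\PP,\mu)$, then $|\delta_\B(x)-\mu|\leq c'(\Phi)\,c$, where $c'(\Phi)$ depends only on $\Phi$.
\end{lemma}

\begin{proof}
We first show that every $\alpha$-panel contains some $\B_\ell$ with $\alpha(\delta_{\B_\ell}(x))\geq-c$. Choose the nearest vertices, so that $\sum d_vs_v\leq m/2$. Twisting by a place of degree at most $m$, we may assume that $2g-1\leq\deg E\leq2g-2+2m$. Then $E$ has a non-zero section. It spans a line with $\deg(\ell\cap E)\geq0$, and \eqref{eq rank one} gives the claim.

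If $\F$ is algebraically closed, we choose the nearest vertices at all places but one. At the last place we choose a vertex with $s_v\leq1$ so that $\deg E\equiv g-1\pmod2$. Then $\sum s_v\leq(m+1)/2$. By Nagata's theorem \cite{Na}, some line satisfies $\deg E-2\deg(\ell\cap E)\leq g$. By parity the left side is at most $g-1$, and the claim follows again.

The vectors $\delta_\B(x)$ lie in finitely many cosets of the coweight lattice. So the numbers $(\delta_\B(x),\varrho)$ form a discrete set, which is bounded above. Take $\B\subseteq\PP$ for which this number is maximal. Then $\B$ maximizes $\alpha(\delta_\B(x))$ in its $\alpha$-panel for every $\alpha\in\Theta$, which proves the first assertion.

For the second one, write $\mu-\delta_\B(x)=\sum_{\alpha\in\Theta}n_\alpha\alpha$ with $n_\alpha\geq0$. Since $\alpha(\mu)=0$ for $\alpha\in\Theta$, we have $|\mu-\delta_\B(x)|^2\leq c\sum n_\alpha\leq c\,c'(\Phi)|\mu-\delta_\B(x)|$.
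\end{proof}

\subsection{Arbitrary reductive groups}

\begin{proposition}\label{prop admissible}
All sufficiently large $t$ are admissible.
\end{proposition}

\begin{proof}
In this proof, $O(1)$ denotes a quantity bounded in terms of $\G$, $\SSS$, $\Gamma$ and the fixed choices. Let $\X^0\subset\X$ be a bounded set whose translates cover $\X$. Let $\mathcal K\subset\G(\A)$ be the product of the pointwise stabilizer of $\X^0$ and of a principal congruence group outside $\SSS$ whose rational points lie in $\Gamma$. It is open, and so is $\mathcal K_1=\bigcap_{\kappa\in\Xi}\kappa\mathcal K\kappa^{-1}$, because $\Xi$ is bounded.

Let $x\in\mathcal T_t(\gamma\PP)$, with $\PP=\PP_\Theta$ and $\gamma\in\G(k)$. Write $x=h_\SSS x^0$ with $h_\SSS\in\G(k_\SSS)$ and $x^0\in\X^0$, and put $h=\gamma^{-1}h_\SSS\in\G(\A)$. It suffices to verify the hypothesis of \eqref{eq devissage} for $H=\U(\A)\cap h\mathcal Kh^{-1}$. Write $h=p\kappa$ with $p\in\PP(\A)$ and $\kappa\in\Xi$. The image of $\U_i(\A)\cap\mathcal K_1$ in $W_i(\A)$ contains an adelic lattice $\Lambda$, independent of $x$ and $\gamma$, and $H_i\supseteq p\Lambda$. So we have to prove that
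\begin{equation}\label{eq goal}
W_i(\A)=W_i(k)+p\Lambda .
\end{equation}
By Lemma~\ref{lem depth} and \eqref{eq star}, for large $t$ the point $\xi_0(ho)$ lies in $\St(\PP)$, and the simple roots outside $\Theta$ are at least $t-O(1)$ on its type.

\textbf{First step: passage to a splitting field.} Let $k'/k$ be a finite Galois extension that splits $\G$, with constant field $\F'$, and put $n=[k':k]/[\F':\F]$. Objects over $k'$ are denoted by primes. The Galois group acts on $\X'_\A$ and on $\VV'$, compatibly with degrees. The fixed point set in $\VV'$ is $\VV$, by \cite[\S6]{BoT}. By the Bruhat-Tits fixed point theorem, applied at finitely many places, there is a Galois-fixed point $o'\in\X'_\A$. By uniqueness, $\xi'_0(ho')$ is Galois-fixed. So it is the canonical point of the restriction of $f'_{ho'}$ to $\VV$.

For $\lambda\in\overline D$, Lemma~\ref{lem degree}(c) shows that $f'_{h_1o'}(\B_0,\lambda)-nf_{h_1o}(\B_0,\lambda)$, as a function of $h_1\in\G(\A)$, is left invariant under $\B_0(\A)$. Its values on $\Xi$ are $O(1)|\lambda|$. By $\G(k)$-equivariance, we get $|f'_{ho'}(\eta)-nf_{ho}(\eta)|\leq O(1)|\eta|$ on $\VV$. Proposition~\ref{prop canonical}(d) now gives
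\[\dist\big(\xi'_0(ho'),\,n\,\xi_0(ho)\big)=O(1).\]
Hence, for large $t$, Lemma~\ref{lem good Borel} provides a Borel $k'$-subgroup $\B'\subseteq\PP$ such that $\beta(\delta'_{\B'}(ho'))\geq nt-O(1)$ for all the absolute roots $\beta$ of $\U$.

\textbf{Second step: vanishing and descent.} Write $\B'=\gamma'\B'_0$, where $\B'_0\subseteq\B_0$ is the standard Borel $k'$-subgroup and $\gamma'\in\PP(k')$. Write $\gamma'^{-1}p=b\kappa'$, with $b\in\B'_0(\A')$ and $\kappa'\in\Xi'\cap\PP(\A')$. Since $\kappa$ and $\kappa'$ are bounded, Lemma~\ref{lem degree}(c) gives $-\sum d_w\,w(\beta(b_w))\geq nt-O(1)$ for the same roots $\beta$.

Let $\Lambda'\subset W_i(\A')$ be the lattice spanned by $\Lambda$. There is a fixed lattice $\Lambda''$ contained in $\kappa'\Lambda'$ for all such $\kappa'$. The space $W_i(k')$ has a complete $\B'_0$-stable flag whose weights are roots of $\U$. So the vector bundle defined by $b\Lambda''$ is an iterated extension of line bundles of degree at least $nt-O(1)$. For large $t$ its $H^1$ vanishes, that is, $W_i(\A')=W_i(k')+b\Lambda''$. Applying $\gamma'$, we obtain $W_i(\A')=W_i(k')+p\Lambda'$.

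The trace from $W_i(\A')$ to $W_i(\A)$ is surjective, commutes with $p$, and maps $\Lambda'$ into $\Lambda$. This proves \eqref{eq goal}.
\end{proof}

\subsection{Chevalley groups}

In this subsection we are in the Chevalley case, and $t\geq\max(1,2g-2+d)$. We need two consequences of this inequality:
\begin{equation}\label{eq numerics}
t\geq g+(d-1)/2,\qquad t\geq\lfloor d/2\rfloor .
\end{equation}
The following convexity lemma is the reason why no constant depending on $\Phi$ appears.

\begin{lemma}\label{lem polytope}
Let $\Theta\neq\Delta$ and $\nu\in\overline{D^\Theta}$. Let $\delta\in V$ satisfy $t\varrho+\nu-\delta\in\R_+\Theta$, and $\alpha(\delta)\geq-t$ for $\alpha\in\Theta$. Then $\beta(\delta)\geq t+\min_{\alpha\notin\Theta}\alpha(\nu)$ for every positive root $\beta$ outside the span of $\Theta$.
\end{lemma}

\begin{proof}
Put $\mu=t\varrho+\nu$, and write $\mu-\delta=\sum_{\alpha\in\Theta}n_\alpha\alpha$. The hypotheses say that $n_\alpha\geq0$ and $\alpha(\mu-\delta)\leq2t$ for $\alpha\in\Theta$. They define a bounded polytope, as at the end of the proof of Lemma~\ref{lem good Borel}. So we may assume that $\delta$ is one of its vertices.

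If $n_\alpha=0$, then $\alpha(\mu-\delta)\leq0<2t$. Hence, at a vertex, exactly one of the two inequalities attached to each $\alpha$ is an equality. So there is $J\subseteq\Theta$ such that $\mu-\delta$ lies in the span of $J$, and $\alpha(\delta)=-t$ for $\alpha\in J$. These conditions determine $\delta$. They are satisfied by $w_J\mu$, where $w_J$ is the longest element of the Weyl group of $J$, because $w_JJ=-J$. Therefore $\beta(\delta)=(w_J\beta)(\mu)$, and $w_J\beta$ is again a positive root outside the span of $\Theta$.
\end{proof}

Let $(e_\chi)$ be a basis of $\operatorname{Lie}\G_{\mathbb Z}$ made of weight vectors. For $a$ in the standard apartment and $h\in\G(k_v)$, put
\[\val_{ha}\Big(\Ad(h)\sum c_\chi e_\chi\Big)=\min_\chi\big(v(c_\chi)+\chi(a)\big).\]
This is the Moy-Prasad valuation \cite{MP}. It depends only on the point $ha$, since it is compatible with $\mathbf N(k_v)$, and $\val_a$ is preserved by the elements of root groups that fix $a$. It induces valuations on the subquotients of $\mathfrak g$ and on their duals. For a non-zero rational vector $Y$ in such a space, we set
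\[\deg_x(Y)=\sum_vd_v\val_{x_v}(Y).\]
If the space is a subquotient of the $\B$-module $\mathfrak g$, or the dual of one, then
\begin{equation}\label{eq height}
\deg_x(Y)\leq\max_\chi\chi(\delta_\B(x)),
\end{equation}
where $\chi$ runs over its weights. Indeed, take $\B=\B_0$ and $x_v=u_va_v$. The coefficient $c\in k^\times$ of a weight $\chi$ of least height occurring in $Y$ is unchanged by $\Ad(u_v^{-1})$. So $\val_{x_v}(Y)\leq v(c)+\chi(a_v)$, and we sum over $v$.

We may extend the constants and regard $x$ as a point over $\bar k=k\otimes_\F\overline\F$. This changes neither $\deg_x(Y)$ nor $\delta_\B(x)$, for $Y$ and $\B$ defined over $k$.

\begin{lemma}\label{lem negative}
Let $x\in\X$, let $\PP$ be a parabolic $\bar k$-subgroup of type $\Theta\neq\Delta$, and let $\nu\in\overline{D^\Theta}$. Suppose that $t\varrho+\nu-\delta_\B(x)\in\R_+\Theta$ for all Borel $\bar k$-subgroups $\B\subseteq\PP$. Then every non-zero vector $Y$ of $\mathfrak g/\operatorname{Lie}\PP$ or of $W_i^*$ satisfies $\deg_x(Y)\leq-t-\min_{\alpha\notin\Theta}\alpha(\nu)$.
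\end{lemma}

\begin{proof}
There are at most $d$ places of $\bar k$ above $\SSS$. By Lemma~\ref{lem good Borel} and \eqref{eq numerics}, some $\B\subseteq\PP$ satisfies $\alpha(\delta_\B(x))\geq-t$ for $\alpha\in\Theta$. The weights of the spaces in question are the opposites of roots of $\U$. We conclude by Lemma~\ref{lem polytope} and \eqref{eq height}.
\end{proof}

The next proof follows Behrend's principle that a rigid canonical reduction is rational \cite{Beh}.

\begin{lemma}\label{lem rational}
For $x\in\X$, the point $\xi_t(x)$ is the same over $\bar k$ as over $k$.
\end{lemma}

\begin{proof}
Let $(\PP,\nu)$ be the canonical point over $\bar k$. It suffices to show that $\PP$ is defined over $k$, and we may assume that $\PP\neq\G$. By uniqueness, $\PP$ is invariant under $\operatorname{Aut}(\overline\F/\F)$. So it is defined over $k'=k\F'$ for some finite purely inseparable extension $\F'/\F$, which we take minimal.

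Suppose that $\F'\neq\F$. Choose an intermediate field $\F''$ with $\F'=\F''(\theta)$ of degree $p=\operatorname{char}\F$, and put $k''=k\F''$. The derivation $\partial=d/d\theta$ extends to $k'$, with kernel $k''$. Write $\PP=\gamma\PP_\Theta$ with $\gamma\in\G(k')$. The class $Y$ of $\partial(\gamma)\gamma^{-1}$ in $\mathfrak g/\operatorname{Lie}\PP$ is the derivative of the point $\PP\in(\G/\PP_\Theta)(k')$. It is non-zero, since $\PP$ is not defined over $k''$.

Let $v$ be a place of $k''$, and let $w$ be the place of $k'$ above it, with ramification index $e$. Since $\mathcal C$ is smooth, $\OO_w=\OO_v\otimes_{\F''}\F'$, and this ring is stable under $\partial$. Hence $w(\partial c)\geq w(c)-1$ for all $c\in k'_w$, and $w(\partial c)\geq w(c)$ if $e=1$.

Write $x_v=ha$, with $h\in\G(k''_v)$ and $a$ in the standard apartment. We take $a=0$ if $v$ is not above $\SSS$. The corresponding point over $k'_w$ is $h\cdot(ea)$. By the Iwasawa decomposition \cite[7.3.1]{BT1}, we have $\PP=h\kappa n\PP_\Theta$, where $n\in\mathbf N(\mathbb Z)$ and $\kappa$ is a product of root elements $u_\beta(c)$ with $w(c)\geq-\beta(ea)$. So $Y$ is represented by $\Ad(h)(\partial(\kappa)\kappa^{-1})$. Moreover, $\partial(\kappa)\kappa^{-1}$ is a sum of conjugates of the vectors $\partial(c)e_\beta$ by elements that preserve $\val_{ea}$.

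It follows that $\val_{x_w}(Y)\geq-1$, and that $\val_{x_w}(Y)\geq0$ if $e=1$ or $a=0$. When $e>1$, the degree of $w$ over $\F'$ is $d_v/e\leq d_v/2$. Therefore
\[\deg_x(Y)\geq-\lfloor d/2\rfloor\geq-t.\]
But $\nu\in D^\Theta$, so Lemma~\ref{lem negative} gives $\deg_x(Y)<-t$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop Chevalley}
In the Chevalley case, every $t\geq\max(1,2g-2+d)$ is admissible.
\end{proposition}

\begin{proof}
Let $x=u(z+\nu)\in\mathcal T_t(\PP)$, with $\PP\neq\G$. For $\lambda\in D^\Theta$, we have $\xi_t(u(z+\nu+\lambda))=(\PP,\nu+\lambda)$, and this remains true over $\bar k$ by Lemma~\ref{lem rational}. So $x$, $\PP$ and $\nu$ satisfy the hypothesis of Lemma~\ref{lem negative}.

Let $H=\prod H_v$, where $H_v$ is the stabilizer of $x_v$ in $\U(k_v)$ for $v\in\SSS$, and $H_v=\U(k_v)\cap\G(\OO_v)$ otherwise. The pair $(\PP,x_v)$ is conjugate to a pair $(\PP_\Theta,a)$ with $a$ in the standard apartment. For $v\notin\SSS$, we can take $a=0$ and conjugate by $\G(\OO_v)$. Looking at root groups, we see that $H_i$ contains the adelic lattice $\prod_v\{\val_{x_v}\geq0\}$. This lattice defines a vector bundle $\mathcal W_i$ on $\mathcal C$. By \eqref{eq devissage}, it suffices to prove that $H^1(\mathcal C,\mathcal W_i)=0$.

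If this fails, Serre duality gives a non-zero map $Y:\mathcal W_i\to\OO(K)$, where $K=\sum K_vv$ is a canonical divisor. View $Y$ as a vector of $W_i^*$. Then $\val_{x_v}(Y)\geq-K_v$ for $v\notin\SSS$, where the valuation takes integer values, and $\val_{x_v}(Y)>-K_v-1$ for $v\in\SSS$. So $\deg_x(Y)>-(2g-2)-d\geq-t$, which contradicts Lemma~\ref{lem negative}.
\end{proof}

\section{Structure of the quotient of the building by $\Gamma$}

We prove Theorem~\ref{main structure} for every admissible $t$. In view of Propositions~\ref{prop admissible} and~\ref{prop Chevalley}, this also proves the first assertion of Theorem~\ref{main threshold}.

\begin{proof}[Proof of Theorem~\ref{main structure}]
\textbf{First step: the partition.} For $\gamma\in\Gamma\cap\PP(k)$, with image $\bar\gamma\in\Gamma_\LL$, we have $r_\PP(\gamma x)=\bar\gamma\,r_\PP(x)$. Hence $\Gamma_\LL$ preserves $\widetilde\Z_\PP$. By admissibility, two points of $\mathcal T_t(\PP)$ with the same retraction are $\Gamma$-equivalent. So $j_\PP$ is well defined, and $j_\PP(z,\nu)$ is the class of any point of $r_\PP^{-1}(z+\nu)$. Statement (1) now follows from \eqref{eq fibre} and the equivariance of $\xi_t$.

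\textbf{Second step: the embeddings.} By (B2) and the choice of the metric, $\X(\LL)$ is the orthogonal product of $V^\Theta$ and a level set of the $V^\Theta$-component of $\delta_\B$, for $\B\subseteq\PP$. This component is constant on $\widetilde\Z_\PP$. Thus $(z,\nu)\mapsto z+\nu$ is isometric on $\widetilde\Z_\PP\times\overline{D^\Theta}$, and $j_\PP$ is $1$-Lipschitz.

Let $q=(z,\nu)$ and $q'=(z',\nu')$ be points of $\Z_\PP\times\overline{D^\Theta}$, and let $\gamma\in\Gamma$. If $\gamma\in\PP(k)$, then $\dist(z+\nu,\gamma(z'+\nu'))\geq\dist(q,q')$, because $r_\PP$ is $1$-Lipschitz. If $\gamma\notin\PP(k)$, then Lemma~\ref{lem depth} places the images under $\xi_0$ of the two points in the disjoint stars of $\PP$ and $\gamma\PP$. By \eqref{eq star}, we obtain
\begin{equation}\label{eq local isometry}
\dist(q,q')\geq\dist(j_\PP(q),j_\PP(q'))\geq\min\Big(\dist(q,q'),\ c_0\min_{\alpha\notin\Theta}(t+\alpha(\nu))\Big).
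\end{equation}
The same argument shows that two parabolic subgroups of the same type which are not $\Gamma$-conjugate have images at distance at least $c_0t$.

By continuity, $\xi_t(z+\nu)=(\B,\nu)$ for all $\nu\in\overline{D^\Theta}$ and $\B\subseteq\PP$. This gives the inclusion in (2). It also shows that $\ty\circ\,\xi_t$ is a $1$-Lipschitz left inverse of $j_\PP$ on each cone $\{z\}\times\overline{D^\Theta}$. Statement (2) is proved.

\textbf{Third step: the retraction.} For $s\in[0,1]$ and $\nu\in D^\Theta$, set
\[R_s(j_\PP(z,\nu))=j_\PP(z,(1-s)\nu).\]
By the first step, this does not depend on the choice of $\PP$ in its class, nor on that of $\LL$. The map $R_0$ is the identity, $R_1$ takes values in $\Z_\G$, and all the $R_s$ fix $\Z_\G$. The path $s\mapsto R_s(j_\PP(z,\nu))$ is $|\nu|$-Lipschitz. It remains to check continuity in the point, uniformly in $s$.

Let $\xi_t(x)=(\PP,\nu)$, and let $x'$ be at a small distance $\epsilon$ from $x$. Then $\xi_t(x')=(\PP',\nu')$, with $\PP'\subseteq\PP$ and $|\nu-\nu'|\leq\epsilon$. Choose $\LL'\subseteq\LL$, and write $x'=u'y'$ with $u'\in\U'(k_\SSS)$ and $y'\in\X(\LL')$. The point $u'(y'-s\nu')$ represents $R_s(\Gamma x')$, and it is within $\epsilon$ of $u'(y'-s\nu)$. The latter has the form $u(r_\PP(x')-s\nu)$ with $u\in\U(k_\SSS)$. So it is within $\epsilon$ of $u(r_\PP(x)-s\nu)$, which represents $R_s(\Gamma x)$. Hence $\dist(R_s(\Gamma x),R_s(\Gamma x'))\leq2\epsilon$, and (3) follows.

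\textbf{Fourth step: finite fields.} We first show that $\Z_\G$ is compact. For this we may replace $\G$ by its derived group. Reduction theory \cite{Ha69,Sp} provides a constant $c$ with two properties. Every $h\in\G(\A)$ admits some $\B$ with $\alpha(\delta_\B(ho))\geq-c$ for all $\alpha\in\Delta$. Any set of elements $h$ on which $\delta_{\B_0}(ho)$ is bounded is relatively compact modulo $\B_0(k)$.

If $ho$ is at bounded distance from $\widetilde\Z_\G$, then the numbers $(\delta_\B(ho),\varpi_\alpha)$ are bounded above, so the vector $\delta_\B(ho)$ given by the first property is bounded. These elements $h\in\G(k_\SSS)$ are therefore relatively compact in $\G(k)\backslash\G(\A)$. Let $\mathcal K^\SSS$ be a compact open group outside $\SSS$ whose rational points lie in $\Gamma$. The space $(\G(k)\cap\mathcal K^\SSS)\backslash\G(k_\SSS)$ is open and closed in $\G(k)\backslash\G(\A)/\mathcal K^\SSS$. Hence $\Z_\G$ is compact.

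The sets $j_\PP(\Z_\PP\times\{0\})$ are non-empty and lie in $\Z_\G$. By the second step, there are only finitely many classes of $\PP$, and no $\Z_\PP$ contains an infinite $c_0t$-separated set. As $\X$ is locally finite, $\Z_\PP$ is compact.

Finally, on a closed cell of $\X(\LL)$, the functions $\delta_\B$ are affine, and their linear parts lie in a finite set. So $\widetilde\Z_\PP$ meets every cell in a convex polytope. The group $\Gamma_\LL$ permutes these polytopes with finitely many orbits. After barycentric subdivision, $\Z_\PP$ is a finite CW-complex.
\end{proof}

\section{Distances in the quotient and number of cusps}\label{sec distances}

\subsection{Reduction to the fibres}

For $t\geq0$, let $e_t$ be the supremum of the diameters of the images in $\Gamma\backslash\X$ of the fibres of $\xi_t$. Let $N$ be the number of walls in $V$.

\begin{lemma}\label{lem fibres}
The map $\xi_t$ is surjective, and
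\[e_t-2t|\varrho|\leq\varepsilon(\Gamma)\leq(N+2)e_t+2t|\varrho|.\]
If $t$ is admissible, then $e_t=\sup_\PP\diam\Z_\PP$.
\end{lemma}

\begin{proof}
For each $\B$, choose a point $y_\B$ in the building of a Levi subgroup of $\B$ such that $\delta_\B(y_\B)=t\varrho$. By Proposition~\ref{prop canonical}(c), the map $(\B,\lambda)\mapsto y_\B+\lambda$ is an isometric section of $\xi_t$ over the closed chamber of $\B$.

Let $x,x'\in\X$ and $\gamma\in\Gamma$. The segment from $\xi_t(x)$ to $\xi_t(\gamma x')$ lies in an apartment. So it is the union of at most $N+1$ segments, each contained in a closed chamber. Lifting them, we join $x$ to $\gamma x'$ by a path of the same length, with at most $N+2$ jumps inside fibres. Thus
\[\dist(\Gamma x,\Gamma x')\leq\dist(\Gamma\xi_t(x),\Gamma\xi_t(x'))+(N+2)e_t.\]
Both inequalities now follow from $\dist(\xi_t,\xi_0)\leq t|\varrho|$. For the last assertion, the image of the fibre over $(\PP,\nu)$ is $j_\PP(\Z_\PP\times\{\nu\})$. Apply \eqref{eq local isometry}, with $\nu$ arbitrarily deep in $D^\Theta$.
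\end{proof}

Together with Theorem~\ref{main structure}(4), this proves Theorem~\ref{main metric}(1). From now on we are in the Chevalley case, and the constants implicit in $O(\cdot)$ depend only on $\Phi$.

\subsection{Moving in a panel}

Every Borel subgroup can be written $\B=\gamma\B_0$, where
\[\gamma^{-1}\in\tau_v\G(\OO_v),\qquad\tau_v\in\T(k_v),\qquad\text{for all }v\notin\SSS.\]
Indeed, the Iwasawa decomposition gives this up to unipotent factors. These are removed, without changing $\tau$, by strong approximation in the unipotent radical of $\B_0$. We call $(\gamma,\tau)$ a \emph{frame} of $\B$. Conjugation by $\gamma^{-1}$ changes $\B$ into $\B_0$, the base points into $a_v=\tau_vo_v$, and $\Gamma$ into
\[\Gamma_\tau=\G(k)\cap\prod_{v\notin\SSS}\tau_v\G(\OO_v)\tau_v^{-1}.\]
This group contains $\T(\OO_\SSS)$.

Fix $\alpha\in\Delta$, with root homomorphism $\phi_\alpha:\mathrm{SL}_2\to\G$. Let $\mathcal M\subset k^2$ be the $\OO_\SSS$-lattice with completions $\alpha(\tau_v)\OO_v\oplus\OO_v$. Then $\phi_\alpha(\mathrm{SL}(\mathcal M))\subseteq\Gamma_\tau$. For a line $\ell$, let $[\ell]\in\Pic(\OO_\SSS)$ be the class of $\ell\cap\mathcal M$. The first axis $\ell_0$ corresponds to $\B_0$ in its $\alpha$-panel. The next lemma is modelled on Serre's treatment of bundles of rank two \cite[Ch.~II, \S2]{Se}.

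\begin{lemma}\label{lem panel}
\begin{enumerate}[label=(\alph*)]
\item If $[\ell]=[\ell']$, then $\ell$ and $\ell'$ are equivalent under $\mathrm{SL}(\mathcal M)$.
\item Let $E=E_1\oplus\OO_{\mathcal C}$ extend the decomposition of $\mathcal M$, with $-d<\deg E_1\leq0$. Every class in $\Pic(\OO_\SSS)$ is $[\ell]$ for some line with $-O(g+d)\leq\deg(\ell\cap E)\leq0$.
\item The group $\gamma\B_\ell$ has a frame with torus component $\alpha^\vee(z)\tau$, where the idele $z$ has class $[\ell][\ell_0]^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The modules $\ell\cap\mathcal M$ and $\ell'\cap\mathcal M$ are isomorphic direct summands. Their complements are also isomorphic, as we see by taking determinants. So an automorphism of $\mathcal M$ maps $\ell$ to $\ell'$, and we correct its determinant by a unit acting on one summand.

(b) Fix $v_0\in\SSS$. Extend the given class to a line bundle $\mathcal N$ such that $g\leq\deg(E_1\otimes\mathcal N^{-1})<g+d$. There is a non-zero map $s_1:\mathcal N\to E_1$, whose divisor of zeros $Z$ has degree less than $g+d$. Replace $\mathcal N$ by $\mathcal N(-jv_0)$, where $j\geq0$ is minimal such that the new bundle satisfies $-\deg\mathcal N-\deg Z\geq2g-1$. Then $H^0(\mathcal N^{-1})\to\mathcal N^{-1}|_Z$ is surjective. So some $s_2:\mathcal N\to\OO_{\mathcal C}$ vanishes at no point of $Z$.

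Outside $\SSS$, the map $(s_1,s_2)$ identifies $\mathcal N$ with a subbundle of $E$. Its generic fibre $\ell$ has the required class, and $\deg(\ell\cap E)\geq\deg\mathcal N\geq-O(g+d)$. The upper bound holds for every line subbundle of $E$.

(c) Write $\ell=m\ell_0$ with $m\in\mathrm{SL}_2(k)$. For $v\notin\SSS$, we have $m^{-1}\in b_v\mathrm{SL}(\mathcal M_v)$, where $b_v$ is upper triangular with diagonal $(z_v,z_v^{-1})$. Then $\ell_0\cap m^{-1}\mathcal M$ has local generators $z_v\alpha(\tau_v)$, and $\phi_\alpha(m)^{-1}\tau_v\in\phi_\alpha(b_v)\tau_v\G(\OO_v)$. This gives the statement.
\end{proof}

\subsection{Bounds for the defect}

\begin{proof}[Proof of Theorem~\ref{main metric}(2) and of the bounds in (3)]
Let $t=\max(1,2g-2+d)$ and $R=\diam\Z_{\B_0}$. The space $\Z_{\B_0}$ is the quotient of
\[\Big\{(a_v)\in V^\SSS:\ \sum d_va_v=t\varrho\Big\}\]
by the translations coming from $\T(\OO_\SSS)$. So $R$ is finite if and only if $\OO_\SSS^\times/\F^\times$ has rank $\Card(\SSS)-1$, and $R=0$ if $\Card(\SSS)=1$. If $R$ is infinite, then so is $\varepsilon(\Gamma)$, by Lemma~\ref{lem fibres}. Suppose that $R$ is finite. By the same lemma, it suffices to prove that $e_0=O(g+d+R)$.

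For $\mu\in\overline D$, let $\mathcal H(\B,\mu)$ be the image in $\Gamma\backslash\X$ of $\{x:\delta_\B(x)=\mu\}$. By Lemma~\ref{lem degree}(b), the class of any point $x$ is within $|\delta_\B(x)-\mu|$ of $\mathcal H(\B,\mu)$.

\textbf{First claim:} $\mathcal H(\B,\mu)$ has diameter $O(g+d+R)$.

Each of its points is within $t|\varrho|$ of $\mathcal H(\B,\mu+t\varrho)=j_\B(\Z_\B\times\{\mu\})$. Since $\T(\OO_\SSS)\subseteq\Gamma_\tau$, the diameter of $\Z_\B$ is at most $R$.

\textbf{Second claim:} if $\B$ and $\B'$ lie in an $\alpha$-panel and $\alpha(\mu)=0$, then the distance between $\mathcal H(\B,\mu)$ and $\mathcal H(\B',\mu)$ is $O(g+d)$.

We work in a frame of $\B$, so that $\B=\B_0$ and $\B'=\B_{\ell'}$. Choose $x=(a_v)_{v\in\SSS}$ in the standard apartment with $\delta_{\B_0}(x)=\mu$. The line bundle $E_1=\OO(\sum_v\lfloor\alpha(a_v)\rfloor v)$, where the sum is over all places, has degree in $(-d,0]$. Let $\ell$ be given by Lemma~\ref{lem panel}(b), with $[\ell]=[\ell']$. By \eqref{eq rank one}, we have $|\alpha(\delta_{\B_\ell}(x))|=O(g+d)$. As $\delta_{\B_\ell}(x)-\mu$ is a multiple of $\alpha$, the class of $x$ is within $O(g+d)$ of $\mathcal H(\B_\ell,\mu)$. This set equals $\mathcal H(\B',\mu)$ by Lemma~\ref{lem panel}(a).

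\textbf{End of the proof.} Let $\xi_0(x)=\xi_0(x')=(\PP,\mu)$, with $\PP$ of type $\Theta$. By Lemma~\ref{lem good Borel}, there are $\B,\B'\subseteq\PP$ such that the classes of $x$ and $x'$ are within $O(g+d)$ of $\mathcal H(\B,\mu)$ and $\mathcal H(\B',\mu)$ respectively. A gallery of length at most $N$ joins $\B$ to $\B'$ through $\alpha$-panels with $\alpha\in\Theta$, and these roots vanish on $\mu$. The two claims give $\dist(\Gamma x,\Gamma x')=O(g+d+R)$.
\end{proof}

\subsection{Optimality}

\begin{proof}[End of the proof of Theorem~\ref{main metric}(3)]
Let $\G=\mathrm{SL}_2$, $\F=\mathbb C$, $d=1$ and $g\geq2$. In a general bundle of rank two with trivial determinant, all line subbundles have degree at most $-(g-1)/2$, by \cite{LN}. Such a bundle is trivial over $\OO_\SSS$, so it corresponds to a vertex $x$. We have $\xi_0(x)=\xi_0(o)=0$. The function $\max_\B\alpha(\delta_\B)$ is $\Gamma$-invariant and $|\alpha|$-Lipschitz. It vanishes at $o$, and it is at most $1-g$ at $x$. Hence $\varepsilon(\Gamma)\geq(g-1)/|\alpha|$.
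\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main threshold}]
Let $\SSS=\{v_0\}$ and $0<t<2g-2+d$. Let $\omega$ be the canonical bundle. There are $\alpha\in\Delta$ and a Borel subgroup with a frame such that $\alpha(\tau)$ has the class of $\omega$ in $\Pic(\OO_\SSS)$. Indeed, by Lemma~\ref{lem panel}(b) and (c), we can take $\tau=\beta^\vee(z)$ for any $\beta\in\Delta$, with $z$ in any class. If $\Phi$ has a component of rank at least $2$, choose $\alpha$ and $\beta$ with $\alpha(\beta^\vee)=-1$. If $\F$ is algebraically closed, take $\beta=\alpha$ and use that $\Pic(\OO_\SSS)$ is divisible.

We work in this frame. Choose $x=a_{v_0}$ in the standard apartment so that $\OO(\sum_v\lfloor\alpha(a_v)\rfloor v)\cong\omega$. We take the fractional part of $\alpha(a_{v_0})$ close to $1$, and the other simple roots large. Then $\alpha(\delta_{\B_0}(x))$ is close to $2g-2+d$, so $\xi_t(x)=(\B_0,\nu)$ with $\nu\in D^\emptyset$.

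Let $\U$ be the unipotent radical of $\B_0$. The map $\xi_t$ is constant on $\U(k_{v_0})x$, and $\Z_{\B_0}$ is a point. If Theorem~\ref{main structure}(1) held, all the points of $\U(k_{v_0})x$ would thus be equivalent under
\[\Gamma_\tau\cap\B_0(k)=(\Gamma_\tau\cap\U(k))\,\T(\F).\]
As $\T(\F)$ fixes $x$, the group $\Gamma_\tau\cap\U(k)$ would act transitively on them. Projecting $\U$ onto the root group of $\alpha$, we would get
\[k_{v_0}=I+\{c:\ v_0(c)\geq-\alpha(a_{v_0})\},\]
where $I$ is the fractional ideal defined by $\alpha(\tau)$. This says that $H^1(\mathcal C,\omega)=0$, which is false.
\end{proof}

\subsection{The simply connected case}

\begin{proof}[Proof of Theorem~\ref{main cone}]
Let $\omega_\alpha$ be the fundamental weights. For a Borel subgroup $\B$ with frame $(\gamma,\tau)$, let $c_\alpha(\B)\in\Pic(\OO_\SSS)$ be the class of $\omega_\alpha(\tau)$. Two frames of $\B$ differ by an element of $\B_0(k)$, so this class is well defined. It is clearly $\Gamma$-invariant.

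Suppose that $\B$ and $\B'$ have the same classes. The $\omega_\alpha$ form a basis of the characters of $\T$. After changing one frame by an element of $\T(k)$, we may therefore assume that $\tau=\tau'$. Then $\gamma'\gamma^{-1}$ lies in $\Gamma$ and maps $\B$ to $\B'$.

By Lemma~\ref{lem panel}(b) and (c), when $\B$ runs over an $\alpha$-panel, $c_\alpha(\B)$ takes every value, and $c_\beta(\B)$ is constant for $\beta\neq\alpha$. So all families of classes occur. Moreover, the classes $c_\alpha$ with $\alpha\notin\Theta$ are constant on the Borel subgroups of a parabolic subgroup of type $\Theta$, while the others are arbitrary. This gives the bijection and the description as a join.

Now let $J=\{\alpha:c_\alpha(\B)\neq c_\alpha(\B')\}$. If $\B''$ is in relative position $w$ to $\B$, then $\dist((\B,\mu),(\B'',\mu'))=|\mu-w\mu'|$. Let $w$ be a product of the $s_\alpha$, $\alpha\in J$, each taken once. Starting from $\B$ and correcting the classes in the corresponding order, we get a gallery of reduced type $w$ which ends at a $\Gamma$-conjugate of $\B'$. So the distance is at most the stated minimum.

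Conversely, let a $\Gamma$-conjugate of $\B'$ be in position $w$ to $\B$. Every $s_\alpha$ with $\alpha\in J$ occurs in any reduced word of $w$. Taking a subword, we find a product $w_1$ as above with $w_1\leq w$ in the Bruhat order. Then $w_1\mu'-w\mu'\in\R_+\Delta$. Hence $(\mu,w\mu')\leq(\mu,w_1\mu')$, that is, $|\mu-w\mu'|\geq|\mu-w_1\mu'|$.
\end{proof}

\end{document}
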